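\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\newcommand{\Wd}{\mathbf{W}_{\mathrm d}^{N}}
\newcommand{\Wc}{\mathbf{W}_{\mathrm c}^{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dN}{\mathrm{d}_N}
\newcommand{\hN}{\mathfrak{h}_N}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}

\title{\large\bf A SHORT PROOF OF THE COLLISION TAIL ASYMPTOTICS FOR SPACE-TIME INHOMOGENEOUS MARKOV CHAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

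\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Assiotis and Nyamundanda on the tail of the collision time of space-time inhomogeneous pure-birth, Bernoulli and geometric chains. The argument combines the Karlin--McGregor formula with one local limit estimate in $L^1$, obtained by integrating over a circle. It also gives more: with a suitable fluctuation scale, the averaging assumption on the rates can be dropped and the logarithmic relative error becomes $O(t^{-1/2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Our aim is to give a short proof of Theorem~\ref{thm:main} below, which is the main result of Assiotis and Nyamundanda \cite{AN}. It determines, with an explicit constant and an error bound, the probability that $N$ independent chains in a common inhomogeneous environment have not met by a large time $t$. We first recall some background.

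For Brownian motions this probability is asymptotic to a multiple of $\Delta(\bx)t^{-N(N-1)/4}$, where $\Delta(\bx)$ is the Vandermonde determinant of the starting points. Grabiner \cite{Grabiner} derived this from the determinantal formula of Karlin and McGregor \cite{KM}, and Pucha{\l}a and Rolski \cite{PR} treated Poisson processes and continuous-time random walks. Eichelsbacher and K\"onig \cite{EK} handled general walks by inserting local limit expansions into a generalised Karlin--McGregor formula. Denisov and Wachtel \cite{DW} reached general cones by coupling with Brownian motion, and Denisov and Zhang \cite{DZ} obtained such asymptotics for a class of Markov chains attracted to Brownian motion.

The chains considered here have site-dependent rates with no local regularity. They arise in the push-block particle systems of Assiotis \cite{A}, where the form of the process conditioned never to collide was predicted. The prediction was confirmed in \cite{AN}, which contains the only proof of Theorem~\ref{thm:main} that we know of. That proof locates a stationary point for each terminal site in a window, builds a descent contour through it and expands the transition probability there. It then needs a large deviation bound for the window, martingale moment bounds, a quantitative central limit theorem for the random stationary point, and a parity analysis of a doubly indexed determinant expansion. We replace all of these steps by the single estimate of Proposition~\ref{prop:local}.

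\subsection{Space-time inhomogeneous Markov chains}

Let $\mathbb{Z}_+=\{0,1,2,\dots\}$, fix positive rates $(\lambda_n)_{n\in\mathbb{Z}_+}$, and put
\[
a_n\defeq\lambda_n^{-1},\qquad (\mathsf{L}g)(x)\defeq\lambda_x\big(g(x+1)-g(x)\big).
\]

\begin{definition}[The chains]
In continuous time, $\mathscr{X}$ is the pure-birth chain on $\mathbb{Z}_+$ with generator $\mathsf{L}$. In discrete time we are also given $\alpha_n,\beta_n>0$ and $\tau_n\in\{0,1\}$, and the step of $\mathscr{X}$ from time $n$ to time $n+1$ has the following kernel $Q_n$. If $\tau_n=0$ (a Bernoulli step), then $Q_n(x,x+1)=\alpha_n\lambda_x=1-Q_n(x,x)$. If $\tau_n=1$ (a geometric step), then
\[
Q_n(x,y)=\frac{\mathbf{1}_{\{x\le y\}}}{1+\beta_n\lambda_y}\prod_{j=x}^{y-1}\frac{\beta_n\lambda_j}{1+\beta_n\lambda_j}.
\]
In both regimes $P_t(x,y)$ is the transition probability from time $0$ to time $t$.
\end{definition}

\paragraph*{Assumptions.} The two hypotheses of \cite{AN} are the following.

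\smallskip\noindent\textbf{(A1)} There are constants $0<\mathfrak{L}<\mathfrak{B}_1<\mathfrak{B}_2<\mathfrak{U}$ such that, for all $n$, we have $\mathfrak{L}<\lambda_n<\mathfrak{B}_1$ and, in discrete time, $\mathfrak{B}_2<\alpha_n^{-1}<\mathfrak{U}$ and $\mathfrak{L}<\beta_n<\mathfrak{U}$.

\smallskip\noindent\textbf{(A2)} The averages $(a_0+\dots+a_{n-1})/n$ converge to some $\Lambda\in(0,\infty)$.

\subsection{Non-colliding process}

Let $\Wd\subset\mathbb{Z}_+^N$ and $\Wc\subset\mathbb{R}^N$ be the sets of vectors with strictly increasing coordinates. Under $\mathbb{P}_{\bx}$, the process $\mathbf{X}=(\mathscr{X}_1,\dots,\mathscr{X}_N)$ consists of independent copies of $\mathscr{X}$ started from $\bx\in\Wd$.

\begin{definition}[First collision time]
In continuous time, $\mathcal{T}$ is the exit time of $\mathbf{X}$ from $\Wd$. In discrete time, call a step from $\bx$ to $\by$ collision-free if it is a Bernoulli step and $\by\in\Wd$, or if it is a geometric step and
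\begin{equation}\label{eq:interlace}
x_1\le y_1<x_2\le y_2<\dots<x_N\le y_N.
\end{equation}
Then $\mathcal{T}$ is the first $t$ for which the step from $\mathbf{X}(t-1)$ to $\mathbf{X}(t)$ is not collision-free.
\end{definition}

This is the stopping time of \cite[Section~1.3]{AN}.

\subsection{Main results}

The spatial environment enters through
\[
r_x(z)\defeq\prod_{n<x}(1+a_nz)=\sum_{k\ge0}e_k(x)z^k,\qquad s_x\defeq\sum_{n<x}a_n,\qquad q_x\defeq\sum_{n<x}a_n^2.
\]
Thus $e_k(x)$ is the $k$-th elementary symmetric polynomial in $a_0,\dots,a_{x-1}$. The temporal environment enters through $f_t(z)\defeq\mathrm{e}^{tz}$, $m_t\defeq t$ and $v_t\defeq0$ in continuous time, and in discrete time through
\begin{gather*}
f_t(z)\defeq\prod_{n<t}\frac{(1+\alpha_nz)^{1-\tau_n}}{(1-\beta_nz)^{\tau_n}},\\
m_t\defeq\sum_{n<t}\big(\tau_n\beta_n+(1-\tau_n)\alpha_n\big),\qquad v_t\defeq\sum_{n<t}\big(\tau_n\beta_n^2-(1-\tau_n)\alpha_n^2\big).
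\end{gather*}
We also set
\[
\hN(\bx)\defeq\det\big(e_{j-1}(x_i)\big)_{i,j=1}^N,\qquad \dN\defeq\frac{N(N-1)}2,\qquad \mathrm{A}_N\defeq\frac1{N!}\prod_{j=1}^N\frac{\Gamma(1+j/2)}{\Gamma(3/2)}.
\]

\begin{definition}[The scales of \cite{AN}]
Under \textbf{(A2)}, let $\mathscr{Z}(t)\defeq\lfloor m_t/\Lambda+1/2\rfloor$ and, for large $t$,
\begin{gather*}
\Sigma(t)\defeq\sqrt{q_{\mathscr{Z}(t)+1}+v_t},\qquad \eta(t)\defeq\left|\frac{s_{\mathscr{Z}(t)+1}}{\mathscr{Z}(t)+1}-\Lambda\right|,\\
\gamma(t)\defeq\sup_{t'\ge t}\max\big(\eta(t'),\Sigma(t')^{-1/2}\big),\qquad \psi_{\mathrm G}(t)\defeq\big(1+\log(1/\gamma(t))\big)^{-1/4}.
\end{gather*}
\end{definition}

\begin{theorem}[Collision tail, {\cite[Theorem~1.13]{AN}}]\label{thm:main}
Assume \textbf{(A1)} and \textbf{(A2)}, and let $\bx\in\Wd$. There is a constant $C$ such that, for all large $t$,
\[
\left|\mathbb{P}_{\bx}[\mathcal{T}>t]-\mathrm{A}_N\hN(\bx)\Sigma(t)^{-\dN}\right|\le C\,\Sigma(t)^{-\dN}\psi_{\mathrm G}(t).
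\]
\end{theorem}

We prove this with the smaller quantity $\gamma(t)$ in place of $\psi_{\mathrm G}(t)$. It follows in a few lines from a stronger statement, whose scale does not refer to $\Lambda$:
\[
\ell(t)\defeq\min\{n:s_n>m_t\},\qquad \sigma(t)\defeq\sqrt{q_{\ell(t)}+v_t}.
\]
By Lemma~\ref{lem:phase}, $\sigma(t)$ is of order $\sqrt t$.

\begin{theorem}[Collision tail without averaging]\label{thm:strong}
Assume only \textbf{(A1)}, and let $\bx\in\Wd$. There are $C$ and $t_0$, depending only on $N$, $\bx$ and the constants in \textbf{(A1)}, such that for $t\ge t_0$,
\[
\left|\mathbb{P}_{\bx}[\mathcal{T}>t]-\mathrm{A}_N\hN(\bx)\sigma(t)^{-\dN}\right|\le C\,\sigma(t)^{-\dN-1}.
\]
\end{theorem}

The same estimates give the other main statements of \cite{AN}, namely Corollary~1.14, Theorem~1.20 and Corollary~1.21 there. We record them as two corollaries, which are not used in the proofs of the theorems.

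\begin{cor}[Doob transform]\label{cor:doob}
Assume \textbf{(A1)}. Then $\hN>0$ on $\Wd$. For fixed $T$, the law of $(\mathbf{X}(t'))_{t'\le T}$ given $\mathcal{T}>t$ converges in total variation, as $t\to\infty$, to the law with density $\mathbf{1}_{\{\mathcal{T}>T\}}\hN(\mathbf{X}(T))/\hN(\bx)$ with respect to $\mathbb{P}_{\bx}$.
\end{cor}

Let $z_t(y)$ be the zero of least modulus of the logarithmic derivative of $f_t/r_{y+1}$ if there is exactly one such zero, and $0$ otherwise. The stationary-point and inverse-rate coordinates of \cite{AN} are
\[
U_t(y)\defeq\Sigma(t)z_t(y),\qquad V_t(y)\defeq\big(s_{y+1}-\Lambda\mathscr{Z}(t)\big)/\Sigma(t),
\]
and we apply them to vectors coordinatewise. Write $\phi$ for the standard Gaussian density and $\Delta(\bu)=\prod_{i<j}(u_j-u_i)$.

\begin{cor}[Gaussian and GOE limits]\label{cor:goe}
Assume \textbf{(A1)} and \textbf{(A2)}. Let $Y_t$ be $U_t$ or $V_t$, and let $F:\mathbb{R}^N\to\mathbb{R}$ be bounded and Lipschitz. Then
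\begin{align*}
\mathbb{E}_{\bx}\big[F(Y_t(\mathbf{X}(t)))\big]&=\int_{\mathbb{R}^N}F\,\phi^{\otimes N}\dd\bu+O(\gamma(t)),\\
\mathbb{E}_{\bx}\big[F(Y_t(\mathbf{X}(t)))\,\big|\,\mathcal{T}>t\big]&=\frac1{\mathrm{A}_N}\int_{\Wc}F\,\Delta\,\phi^{\otimes N}\dd\bu+O(\gamma(t)).
\end{align*}
Almost surely, the zero defining $z_t(\mathscr{X}_i(t))$ is unique for all large $t$.
\end{cor}

\subsection{Examples}

Both examples are in continuous time.

\begin{example}[Constant rates]
If $\lambda_n\equiv1$, then $e_k(x)=\binom xk$, so $\hN=\Delta/\prod_{j<N}j!$, and $\sigma(t)^2=\lfloor t\rfloor+1$. This is the Poisson case of \cite{PR}.
\end{example}

\begin{example}[Rates without an average]
Let $\lambda_n=1$ if $\lfloor\log_2(n+1)\rfloor$ is even, and $\lambda_n=2$ otherwise. The proportion $\theta$ of sites below $\ell(t)$ with rate $1$ oscillates between $1/3$ and $2/3$ in the limit, so \textbf{(A2)} fails. Theorem~\ref{thm:strong} still applies, with $\sigma(t)^2/t=(1+3\theta)/(2+2\theta)+o(1)$. In particular $t^{\dN/2}\,\mathbb{P}_{\bx}[\mathcal{T}>t]$ has no limit when $N\ge2$.
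\end{example}

\subsection{Strategy of proof}

\textbf{Step 1: exact decoupling.} Replace each site $y$ by an interval of length $a_y/\sigma$. The law of $\mathscr{X}(t)$ becomes a density on $\mathbb{R}$, and Cauchy's formula writes it exactly as $\sum_ke_k(x)\sigma^{-k}G_k$, with $G_k$ independent of the starting point $x$.

\textbf{Step 2: one local limit estimate.} Each $G_k$ is within $O(1/\sigma)$ of $(-1)^k\phi^{(k)}$ in $L^1(\mathbb{R})$. The contour is a circle through $1/\sigma$ or $-1/\sigma$, according to the side of the mean on which the terminal site lies. This small shift makes the error integrable over the whole line.

\textbf{Step 3: the determinant.} In the Cauchy--Binet expansion of the Karlin--McGregor determinant, the term with indices $0,\dots,N-1$ gives the answer. Every other term carries an extra factor $1/\sigma$.

\medskip
Several ingredients are not new. The contour representation is due to Assiotis \cite{A} and is proved under \textbf{(A1)} in \cite[Proposition~2.1]{AN}; we rederive it from the resolvent. The coordinate $s_y$, the lower bound on the variance and the decay of the integrand along circles have counterparts in \cite[Corollary~1.21, Propositions~2.3 and~2.7]{AN}. A Cauchy--Binet expansion is also used there, and the shift of the contour is the classical exponential tilt of Cram\'er. The simplification comes from expanding $r_x$ at the origin rather than at a stationary point, and from estimating the resulting functions in $L^1$. Beyond textbook analysis, the only results we quote are the Karlin--McGregor formula and Mehta's integral.

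\paragraph*{Organisation of the paper.} Section~\ref{sec:kernel} treats one particle, Section~\ref{sec:KM} treats the determinant, and Section~\ref{sec:proofs} deduces the main results.

\section{Analysis of the Markov kernel}\label{sec:kernel}

In Sections~\ref{sec:kernel} and~\ref{sec:KM} we assume only \textbf{(A1)}, take $t\ge t_0$ and write $\sigma=\sigma(t)$. The positive constants $t_0,c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on the constants in \textbf{(A1)} and, where these occur, on $k$, $N$ and $\bx$. Put
\[
E_y(z)\defeq\frac{f_t(z)}{r_{y+1}(z)},\qquad \delta\defeq\tfrac12\min(\mathfrak{L},\mathfrak{U}^{-1}).
\]

\subsection{Contour representation for the Markov kernel}

Call a positively oriented circle \emph{admissible} if all the points $-\lambda_n$ lie inside it and, in discrete time, all the points $1/\beta_n$ lie outside it.

\begin{lemma}\label{lem:contour}
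For all $x,y\in\mathbb{Z}_+$ and every admissible circle,
\[
P_t(x,y)=\frac{a_y}{2\pi\ii}\oint r_x(z)E_y(z)\dd z.
\]
\end{lemma}

\begin{proof}
All the matrices involved are upper triangular, so we may restrict them to a finite set $\{0,\dots,M\}$ containing $x$ and $y$. There $\mathsf{L}$ has eigenvalues $-\lambda_0,\dots,-\lambda_M$. Since $((z-\mathsf{L})g)(x)=\lambda_x[(1+a_xz)g(x)-g(x+1)]$, we have
\begin{equation}\label{eq:resolvent}
(z-\mathsf{L})^{-1}(x,y)=a_y\frac{r_x(z)}{r_{y+1}(z)}\mathbf{1}_{\{x\le y\}}.
\end{equation}
A Bernoulli step has kernel $1+\alpha_n\mathsf{L}$. By \eqref{eq:resolvent} at $z=1/\beta_n$, a geometric step has kernel $(1-\beta_n\mathsf{L})^{-1}$. In continuous time $P_t=\mathrm{e}^{t\mathsf{L}}$. So in all cases
\[
P_t=f_t(\mathsf{L})=\frac1{2\pi\ii}\oint f_t(z)(z-\mathsf{L})^{-1}\dd z,
\]
by Cauchy's formula for matrices. The indicator in \eqref{eq:resolvent} can be dropped under the integral, because $r_x/r_{y+1}$ is a polynomial when $x>y$.
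\end{proof}

\subsection{Analysis of the phase function}

To the site $y$ we attach the cell
\[
I_y\defeq\left[\frac{s_y-m_t}{\sigma},\frac{s_{y+1}-m_t}{\sigma}\right),
\]
of length $a_y/\sigma$. The cells $I_0,I_1,\dots$ partition $[-m_t/\sigma,\infty)$ from left to right.

\begin{lemma}\label{lem:phase}
We have $m_t\asymp\sigma^2\asymp t$ and, for all $n\in\mathbb{Z}_+$,
\begin{equation}\label{eq:variance}
|q_n+v_t-\sigma^2|\le C\big(1+|s_n-m_t|\big).
\end{equation}
Moreover, for all $y\in\mathbb{Z}_+$, $u\in I_y$ and complex $\zeta$ with $|\zeta|\le\delta\sigma$,
\begin{equation}\label{eq:phase}
\log E_y(\zeta/\sigma)=\frac{\zeta^2}2-u\zeta+O\left(\frac{(1+|u|)(1+|\zeta|)^3}{\sigma}\right).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell(t)$. By \textbf{(A1)} we have $m_t\asymp t$, $v_t=O(t)$ and $m_t<s_\ell\le m_t+\mathfrak{L}^{-1}$. Also $s_\ell/\mathfrak{B}_1\le q_\ell\le s_\ell/\mathfrak{L}$, and $v_t\ge-m_t/\mathfrak{B}_2$ because $\alpha_n^2\le\alpha_n/\mathfrak{B}_2$. Hence
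\[
(\mathfrak{B}_1^{-1}-\mathfrak{B}_2^{-1})\,m_t\le q_\ell+v_t\le Ct,
\]
which is the first claim. The bound \eqref{eq:variance} follows from $|q_n-q_\ell|\le|s_n-s_\ell|/\mathfrak{L}$.

For $|z|\le\delta$, the numbers $a_nz$, $\alpha_nz$ and $\beta_nz$ have modulus at most $1/2$. Expanding the logarithm of each factor of $E_y$ gives
\[
\log E_y(z)=(m_t-s_{y+1})z+(q_{y+1}+v_t)\frac{z^2}2+O\big((t+y+1)|z|^3\big).
\]
For $u\in I_y$ we have $s_{y+1}-m_t=\sigma u+O(1)$. Therefore $q_{y+1}+v_t=\sigma^2+O(1+\sigma|u|)$ by \eqref{eq:variance}, and $y+1\le\mathfrak{B}_1s_{y+1}=O(\sigma^2+\sigma|u|)$. Putting $z=\zeta/\sigma$ gives \eqref{eq:phase}.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $z_0\in[-\delta,\delta]$. The circle through $z_0$ with centre $-\mathfrak{B}_1$ is admissible. For every $z$ on it and every $y\in\mathbb{Z}_+$,
\[
|E_y(z)|\le|E_y(z_0)|\,\mathrm{e}^{-ct|z-z_0|^2}.
\]
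\end{lemma}

\begin{proof}
The circle is admissible because $-\mathfrak{B}_1<-\lambda_n<z_0<1/\beta_n$. Its radius $R=\mathfrak{B}_1+z_0$ lies in $[\mathfrak{B}_1/2,2\mathfrak{B}_1]$. On it $\operatorname{Re}(z-z_0)=-|z-z_0|^2/(2R)$, so for real $b\ne z_0$,
\[
\left|\frac{z-b}{z_0-b}\right|^2=1+\kappa_b|z-z_0|^2,\qquad \kappa_b\defeq\frac{b+\mathfrak{B}_1}{R(z_0-b)^2}.
\]
For $b=-\lambda_n$ we have $\kappa_b>0$, whence $|r_{y+1}(z)|\ge|r_{y+1}(z_0)|$. By \textbf{(A1)}, $\kappa_b\le-c$ at the zeros $b=-1/\alpha_n$ of $f_t$, and $\kappa_b\ge c$ at its poles $b=1/\beta_n$. As $|z-z_0|$ is bounded, in discrete time each of the $t$ factors of $|f_t(z)/f_t(z_0)|$ is at most $\mathrm{e}^{-c|z-z_0|^2}$, with a smaller $c$. In continuous time $|f_t(z)/f_t(z_0)|=\mathrm{e}^{-t|z-z_0|^2/(2R)}$.
\end{proof}

\subsection{Decoupling initial data}

For $u\in I_y$ define, using any admissible circle,
\[
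p_x(u)\defeq\frac{\sigma}{a_y}P_t(x,y),\qquad G_k(u)\defeq\frac{\sigma^{k+1}}{2\pi\ii}\oint z^kE_y(z)\dd z,
\]
and let both functions vanish for $u<-m_t/\sigma$. Thus $p_x$ is the probability density that spreads the mass $P_t(x,y)$ uniformly over $I_y$. Expanding $r_x$ in Lemma~\ref{lem:contour} gives the exact identity
\begin{equation}\label{eq:decouple}
p_x=\sum_{k=0}^{x}e_k(x)\,\sigma^{-k}G_k.
\end{equation}
Let $\phi_k\defeq(-1)^k\phi^{(k)}$, which is $\phi$ times a monic polynomial of degree $k$.

\begin{proposition}[Local limit estimate]\label{prop:local}
For each $k\in\mathbb{Z}_+$ and all $u\in\mathbb{R}$,
\[
|G_k(u)-\phi_k(u)|\le\frac C\sigma(1+|u|)\,\mathrm{e}^{-|u|/2}.
\]
In particular $\|G_k-\phi_k\|_1\le C/\sigma$ and $\|G_k\|_1\le C$.
\end{proposition}

\begin{proof}
If $u<-m_t/\sigma$, then $G_k(u)=0$ and $|u|\ge c\sigma$, so the claim follows from $|\phi_k(u)|\le C\mathrm{e}^{-|u|/2}$. We may therefore assume that $u\in I_y$ for some $y$.

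\textbf{Step 1: two integrals.} Let $\zeta_0=1$ if $u\ge0$, and $\zeta_0=-1$ otherwise. We use the circle of Lemma~\ref{lem:circle} through $z_0=\zeta_0/\sigma$, and call its radius $R$. For real $\xi$ put
\[
\omega\defeq\zeta_0+\ii\xi,\qquad \zeta\defeq\zeta_0+R\sigma\big(\mathrm{e}^{\ii\xi/(R\sigma)}-1\big).
\]
Then $z=\zeta/\sigma$ traces the circle as $\xi$ runs over $[-\pi R\sigma,\pi R\sigma]$. On that interval,
\begin{equation}\label{eq:param}
|\zeta-\zeta_0|\ge\frac2\pi|\xi|,\qquad |\zeta|\le2|\omega|,\qquad |\zeta-\omega|\le\frac{\xi^2}{2R\sigma}.
\end{equation}
We have $2\pi G_k(u)=\int_{\mathbb{R}}K\dd\xi$ and $2\pi\phi_k(u)=\int_{\mathbb{R}}J\dd\xi$, where
\[
K\defeq\zeta^kE_y(\zeta/\sigma)\,\mathrm{e}^{\ii\xi/(R\sigma)}\mathbf{1}_{\{|\xi|\le\pi R\sigma\}},\qquad J\defeq\omega^k\mathrm{e}^{\omega^2/2-u\omega}.
\]
The second identity is a Gaussian integral for $k=0$, and follows for all $k$ by differentiating in $u$.

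\textbf{Step 2: a common majorant.} By \eqref{eq:phase} at $\zeta_0$, we have $|E_y(z_0)|\le C\mathrm{e}^{-|u|/2}$ once $t_0$ is large enough. By \eqref{eq:param} and $\sigma^2\asymp t$, we have $t|z-z_0|^2\ge c\xi^2$. Lemma~\ref{lem:circle} now bounds $K$, while $|J|=|\omega|^k\mathrm{e}^{(1-\xi^2)/2-|u|}$. Hence
\[
|K|+|J|\le M\defeq C|\omega|^k\mathrm{e}^{-|u|/2-c\xi^2}.
\]

\textbf{Step 3: comparison.} Let $\varepsilon\defeq(1+|u|)|\omega|^3/\sigma$. We claim that $|K-J|\le C\varepsilon M$ for every real $\xi$. If $\varepsilon>\delta/2$, this is immediate from Step~2. If $\varepsilon\le\delta/2$, then $1\le|\omega|\le\delta\sigma/2$, so $|\xi|\le\pi R\sigma$ and $|\zeta|\le\delta\sigma$. In this case \eqref{eq:phase} and \eqref{eq:param} give
\[
\log E_y(\zeta/\sigma)=\frac{\omega^2}2-u\omega+O(\varepsilon),\qquad \frac\zeta\omega=1+O(\varepsilon),\qquad \mathrm{e}^{\ii\xi/(R\sigma)}=1+O(\varepsilon).
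\]
So $K=J(1+O(\varepsilon))$, which proves the claim. Integrating it over $\xi$ completes the proof.
\end{proof}

\section{Asymptotic expansion of the Karlin--McGregor semigroup}\label{sec:KM}

\begin{lemma}[Karlin--McGregor formula]\label{lem:KM}
For all times $t$ and all $\bx,\by\in\Wd$,
\[
\mathbb{P}_{\bx}[\mathbf{X}(t)=\by,\ \mathcal{T}>t]=\det\big(P_t(x_i,y_j)\big)_{i,j=1}^N.
\]
\end{lemma}

\begin{proof}
For independent copies of a non-explosive continuous-time chain on $\mathbb{Z}_+$ with nearest-neighbour jumps, this identity is the theorem of \cite{KM}. In discrete time it is an instance of the Lindstr\"om--Gessel--Viennot formula \cite{GV}, which we check directly. By the Markov property and the Cauchy--Binet formula, it suffices to treat one step.

For a Bernoulli step, only the identity permutation contributes to the determinant. Indeed, a non-zero term with $i<j$ and $\pi(i)>\pi(j)$ would need $x_j\le y_{\pi(j)}<y_{\pi(i)}\le x_i+1$, which is impossible.

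A geometric kernel has the form $g(x)\tilde g(y)\mathbf{1}_{\{x\le y\}}$, so we must show that $\det(\mathbf{1}_{\{x_i\le y_j\}})$ is the indicator of \eqref{eq:interlace}. Column $j$ consists of $n_j$ ones followed by zeros, with $0\le n_1\le\dots\le n_N\le N$. If $n_j=j$ for all $j$, which is \eqref{eq:interlace}, the determinant is $1$. Otherwise a column vanishes or is repeated.
\end{proof}

\begin{proposition}[Karlin--McGregor asymptotics]\label{prop:det}
Let $\bx\in\Wd$ and $D(\bu)\defeq\det(p_{x_i}(u_j))_{i,j=1}^N$. Then $\mathbb{P}_{\bx}[\mathcal{T}>t]=\int_{\Wc}D\dd\bu$, and
\[
\big\|\sigma^{\dN}D-\hN(\bx)\,\Delta\,\phi^{\otimes N}\big\|_{L^1(\mathbb{R}^N)}\le\frac C\sigma.
\]
\end{proposition}

\begin{proof}
For $\by\in\Wd$, the box $I_{y_1}\times\dots\times I_{y_N}$ lies in $\Wc$. By Lemma~\ref{lem:KM}, the integral of $D$ over it is $\mathbb{P}_{\bx}[\mathbf{X}(t)=\by,\ \mathcal{T}>t]$. On the rest of $\Wc$ the matrix has a zero or repeated column, so $D=0$. This proves the first claim.

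By \eqref{eq:decouple} and the Cauchy--Binet formula,
\[
D(\bu)=\sum_{0\le k_1<\dots<k_N\le x_N}\sigma^{-(k_1+\dots+k_N)}\det\big(e_{k_j}(x_i)\big)\det\big(G_{k_i}(u_j)\big).
\]
For any integrable $g_1,\dots,g_N$ we have $\|\det(g_i(u_j))\|_{L^1(\mathbb{R}^N)}\le N!\prod_i\|g_i\|_1$. Every index set other than $(0,\dots,N-1)$ has sum at least $\dN+1$, so by Proposition~\ref{prop:local} these terms together have norm $O(\sigma^{-\dN-1})$. The remaining term is $\sigma^{-\dN}\hN(\bx)\det(G_{i-1}(u_j))$. Replacing $G_{i-1}$ by $\phi_{i-1}$, one row at a time, changes it by $O(\sigma^{-\dN-1})$ in norm. Finally $\det(\phi_{i-1}(u_j))=\Delta(\bu)\phi^{\otimes N}(\bu)$, since $\phi_k/\phi$ is monic of degree $k$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:strong} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Mehta's integral \cite[(17.6.7)]{Mehta} states that
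\[
\int_{\mathbb{R}^N}|\Delta|\,\phi^{\otimes N}\dd\bu=\prod_{j=1}^N\frac{\Gamma(1+j/2)}{\Gamma(3/2)}.
\]
By symmetry, $\int_{\Wc}\Delta\,\phi^{\otimes N}\dd\bu=\mathrm{A}_N$. Now integrate over $\Wc$ in Proposition~\ref{prop:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=\mathscr{Z}(t)+1$. Then $\Lambda n=m_t+O(1)$, so $n=O(\sigma^2)$ and $|s_n-m_t|\le n\eta(t)+O(1)$. By \eqref{eq:variance},
\[
\Sigma(t)^2/\sigma^2=1+O\big(\eta(t)+\sigma^{-2}\big).
\]
By \textbf{(A2)}, $\eta(t)\to0$. Hence $\Sigma(t)\sim\sigma\to\infty$ and $\gamma(t)\to0$. The definition of $\gamma$ then gives
\begin{equation}\label{eq:scales}
1/\sigma=O(\gamma(t)),\qquad \Sigma(t)/\sigma=1+O(\gamma(t)).
\end{equation}
Inserting this into Theorem~\ref{thm:strong} yields
\[
\mathbb{P}_{\bx}[\mathcal{T}>t]=\Sigma(t)^{-\dN}\big(\mathrm{A}_N\hN(\bx)+O(\gamma(t))\big).
\]
Finally, $1+\log(1/\gamma)\le1/\gamma$, so $\gamma\le\gamma^{1/4}\le\psi_{\mathrm G}$ as soon as $\gamma\le1$.
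\end{proof}

\subsection{Proof of Corollaries~\ref{cor:doob} and~\ref{cor:goe}}

\begin{proof}[Proof of Corollary~\ref{cor:doob}]
Positivity and harmonicity of $\hN$ go back to \cite{A}. Both follow from the identity $\mathsf{L}e_k=e_{k-1}$. Subtracting consecutive rows of the determinant gives
\[
\hN(\bx)=\sum_{x_1\le y_1<x_2\le\dots\le y_{N-1}<x_N}a_{y_1}\cdots a_{y_{N-1}}\,\mathfrak{h}_{N-1}(y_1,\dots,y_{N-1}),
\]
so $\hN>0$ by induction. Next, $e_k$ grows polynomially and $\mathscr{X}(T)$ has all moments, so $\mathsf{L}P_Te_k=P_T\mathsf{L}e_k=P_Te_{k-1}$. Only constants are annihilated by $\mathsf{L}$, so by induction $P_Te_k-e_k$ is a linear combination of $e_0,\dots,e_{k-1}$. Lemma~\ref{lem:KM} and the Cauchy--Binet formula now give
\begin{equation}\label{eq:harmonic}
\mathbb{E}_{\bx}\big[\hN(\mathbf{X}(T))\mathbf{1}_{\{\mathcal{T}>T\}}\big]=\det\big(P_Te_{j-1}(x_i)\big)=\hN(\bx).
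\end{equation}

The environment seen from time $T$ also satisfies \textbf{(A1)}. Removing the time interval $[0,T]$ changes $m_t$ and $v_t$ by bounded amounts, and hence also $\sigma^2$, by \eqref{eq:variance}. By the Markov property and Theorem~\ref{thm:strong} in both environments, the density of the conditioned law converges pointwise to $\mathbf{1}_{\{\mathcal{T}>T\}}\hN(\mathbf{X}(T))/\hN(\bx)$. The limit has mean one by \eqref{eq:harmonic}, so Scheff\'e's lemma applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:goe}]
Let $u\in I_y$ with $|u|\le\sigma^{1/5}$. By \eqref{eq:phase} and Cauchy's estimate,
\[
\frac{\mathrm{d}}{\mathrm{d}\zeta}\log E_y(\zeta/\sigma)=\zeta-u+O\big((1+|u|)^4/\sigma\big),\qquad|\zeta|\le|u|+1.
\]
The error is less than $1$ for large $t$, so by Rouch\'e's theorem there is exactly one zero in this disc. Thus the zero of least modulus is unique, and $\sigma z_t(y)=u+O((1+|u|)^4/\sigma)$. Also $\Sigma(t)V_t(y)=\sigma u+O(1)$. Together with \eqref{eq:scales}, these give
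\begin{equation}\label{eq:coords}
\min\big(1,|Y_t(y)-u|\big)\le C\gamma(t)(1+|u|)^5,\qquad u\in I_y.
\end{equation}
For $|u|>\sigma^{1/5}$ this bound holds trivially.

The two expectations in the statement are integrals of the bounded step function with value $F(Y_t(\by))$ on $I_{y_1}\times\dots\times I_{y_N}$, which we extend by $F$ outside these boxes. The respective densities are $\prod_ip_{x_i}(u_i)$ and $D\mathbf{1}_{\Wc}/\mathbb{P}_{\bx}[\mathcal{T}>t]$. By \eqref{eq:decouple}, Propositions~\ref{prop:local} and~\ref{prop:det}, and $\hN(\bx)>0$, they are within $O(1/\sigma)$ in $L^1$ of $\phi^{\otimes N}$ and $\mathrm{A}_N^{-1}\Delta\,\phi^{\otimes N}\mathbf{1}_{\Wc}$. Replace the densities by these limits, and then use \eqref{eq:coords} to replace the step function by $F$. The total cost is $O(\gamma(t))$.

Finally, $p_x(u)\le C\mathrm{e}^{-|u|/4}$ by \eqref{eq:decouple} and Proposition~\ref{prop:local}. The Borel--Cantelli lemma gives $s_{\mathscr{X}_i(t)}-m_t=O(\sqrt t\log t)$ almost surely along integer times, and monotonicity of the paths extends this to real times. So the cell of $\mathscr{X}_i(t)$ eventually lies in $[-\sigma^{1/5},\sigma^{1/5}]$, where uniqueness was shown above.
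\end{proof}

\end{document}
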